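\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bi}{\boldsymbol{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Optimal covers of product sets are quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

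\begin{abstract}
Let $G$ be a group of order $n$, and let $0<\delta<1/2$. A cover is a family of dense subsets of $G$ such that $AA$ contains a member of the family whenever $|A|\ge\delta n$. Answering a question of Lovett, Alon and Pham constructed covers of size $\exp(O(\ln^2 n))$ in abelian groups. We show that covers of this size exist in every finite group, and that covers of polynomial size need not exist. For covers consisting of popular products, the order $\ln^2 n$ is optimal. We also show that a random Cayley graph of density $p$ of an arbitrary group has independence number $O(p^{-3/2}\ln^{7/2}n)$, and we obtain the optimal bound $O(p^{-1}\ln n\ln\ln n)$ for $p\ge(\ln n)^{-2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Covers}

Let $G$ be a finite group of order $n$. For $A,B\subseteq G$ and $g\in G$ put
\[ r_{A,B}(g)\coloneqq|\{(a,b)\in A\times B: ab=g\}|. \]
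Given $0\le\theta<1$, we call $g$ a \emph{$\theta$-popular product} of $A$ if $r_{A,A}(g)>\theta n$. The $0$-popular products are thus the elements of the product set $AA$, which in an abelian group is the sumset $A+A$.

Now let $0<\delta,\varepsilon\le1$. A family $\mathcal{F}$ of subsets of $G$ is a \emph{$(\delta,\varepsilon,\theta)$-cover} if
\begin{enumerate}
\item[$\bullet$] every $F\in\mathcal{F}$ has at least $\varepsilon n$ elements, and
\item[$\bullet$] for every $A\subseteq G$ with $|A|\ge\delta n$, some $F\in\mathcal{F}$ consists of $\theta$-popular products of $A$.
\end{enumerate}
We write $\cov(G;\delta,\varepsilon,\theta)$ for the least size of such a family, with the value $\infty$ if there is none.

\subsection{The problem}

Lovett asked whether the sumsets of dense sets have a small cover (see~\cite{AP}). Alon and Pham \cite{AP} proved that for every $\delta>0$ there is $\varepsilon>0$ such that
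\begin{equation}\label{e1.1}
\cov(G;\delta,\varepsilon,0)\le\exp\big(O_\delta(\ln^2n)\big)
\end{equation}
for all \emph{abelian} groups $G$. They also gave a lower bound which is polynomial in $n$. These results leave two questions open, and we answer both.
\begin{enumerate}
\item[(Q1)] Does \eqref{e1.1} hold in every finite group?
\item[(Q2)] Is there always a cover of polynomial size?
\end{enumerate}

The main use of covers is in the study of random Cayley graphs. Form a set $S\subseteq G$ by including each class $\{g,g^{-1}\}$ independently with probability $p$, and let $G(p)$ be the graph on $G$ in which distinct $x,y$ are adjacent if $x^{-1}y\in S$. Alon \cite{A1,A2} showed that, with high probability, its independence number satisfies
\begin{equation}\label{e1.2}
\alpha\big(G(p)\big)=O\Big(\min\big\{p^{-2}\ln^2n,\ \sqrt{p^{-1}n\ln n}\big\}\Big).
\end{equation}
He conjectured that the bound $p^{-1}(\ln n)^{O(1)}$ holds for every group. By taking a union bound over a cover, Alon and Pham obtained $O(p^{-3/2}\ln^{19/4}n)$ for abelian groups. As far as we know, the exponent of $p$ in the first bound of \eqref{e1.2} has not been improved for general groups.

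\subsection{Examples}\label{subsec1.3}

Two classes of sets in $G=\ff_2^m$ illustrate (Q2). The first consists of the subspaces of bounded codimension. They are equal to their own sumsets, and they give the polynomial lower bound in \cite{AP}. Moreover, it is well known that the sumset of any dense set contains $99\%$ of such a subspace (see \cite{G2}). So (Q2) has an affirmative answer if a small exceptional set is tolerated.

The second class consists of Hamming balls. Fix a basis $\bv=(v_1,\dots,v_m)$, and let $|x|_{\bv}$ be the number of nonzero coordinates of $x$ in this basis. If $R=m/2-O(\sqrt m)$ is an integer smaller than $m/2$, then $A=\{x:|x|_{\bv}\le R\}$ is dense and $A+A=\{x:|x|_{\bv}\le2R\}$. Put $q=m-2R$. The sumset contains every $x$ with at most $q$ ones among its first $2q+1$ coordinates. These points form a set of density $1/2$ which is determined by $2q+1$ linear forms. Hence, as the basis varies, $\exp(O(\ln^{3/2}n))$ sets suffice for all these balls. We will see that this cannot be improved, however the members of the cover are chosen.

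\subsection{The main result}

The answer to (Q1) is affirmative and the answer to (Q2) is negative. Versions of the following theorem with explicit constants appear in Proposition~\ref{p3.1} and Theorem~\ref{t4.1}.

\begin{thm}\label{t1.1}
Let $0<\delta<1/2$, $0<\varepsilon\le\delta/2$ and $0\le\theta<\delta^2/4$.
\begin{enumerate}
\item[(1)] Every group $G$ of order $n\ge2$ satisfies
\begin{equation}\label{e1.3}
\cov(G;\delta,\varepsilon,\theta)\le\exp\big(O(\delta^{-2}\ln^2n)\big).
\end{equation}
\item[(2)] There is $c=c(\delta,\theta)>0$ such that, if $n=2^m$ is large enough in terms of $\delta,\varepsilon,\theta$, then
\begin{equation}\label{e1.4}
\cov(\ff_2^m;\delta,\varepsilon,\theta)\ge
\begin{cases}
\exp(c\ln^{3/2}n)&\text{if }\theta=0,\\
\exp(c\ln^{2}n)&\text{if }\theta>0.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

The method behind part (1) also applies to sparse sets, and it removes commutativity from the Alon--Pham bound on the independence number.

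\begin{thm}\label{t1.2}
Let $G$ be a group of order $n\ge3$, let $0<p\le1/2$, and put $L\coloneqq\ln(p^{-1}\ln n)$. With probability at least $1-1/n$,
\begin{equation}\label{e1.5}
\alpha\big(G(p)\big)=O\Big(p^{-1}L\ln n+p^{-3/2}L^{3/2}\min\{\ln n,L^2\}^2\Big).
\end{equation}
In particular, with the same probability, $\alpha(G(p))=O(p^{-3/2}\ln^{7/2}n)$, and for large $n$
\begin{equation}\label{e1.6}
\alpha\big(G(p)\big)=O(p^{-1}\ln n\ln\ln n)\qquad\text{whenever }\ p\ge\frac{(\ln\ln n)^9}{\ln^2n}.
\end{equation}
\end{thm}

\subsection{Sharpness of the bounds}

For fixed $\theta>0$, the bounds \eqref{e1.3} and \eqref{e1.4} agree up to the constant in the exponent. For $\theta=0$ they show that the worst case is superpolynomial and at most quasi-polynomial, but they do not determine the power of $\ln n$. Part (2) fails for $\delta>1/2$, since then $AA=G$.

The first term in \eqref{e1.5} is necessary, and so \eqref{e1.6} is best possible (see Example~\ref{ex5.2}). We do not know how to remove the second term. Thus Alon's conjecture itself remains open.

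\subsection{Related results/Outline of the argument}

For constant $p$, the estimate \eqref{e1.6} is due to Conlon, Fox, Pham and Yepremyan \cite{CFPY}. Their general bound has order $p^{-3}\ln n\ln\ln n$ in the range of \eqref{e1.6}. Finer results for abelian groups and relatively large $p$ can be found in \cite{G1,CDM,N,Sh}, and Chae and Lee \cite{CL} extended the theorems of Alon and Pham to iterated sumsets in abelian groups.

Alon and Pham prove \eqref{e1.1} by sampling characters. In part (1) of Theorem~\ref{t1.1} we regard $r_{A,B}(g)$ as a quadratic form, and we approximate it using the exponential of a short sum of permutation matrices. This is the matrix multiplicative weights method \cite{TRW,AK}, in the form used for learning quantum states in \cite{ACHKN}.

Part (2) uses the Hamming balls of Subsection~\ref{subsec1.3}. They are the finite field version of Ruzsa's niveau sets \cite{R,G2}, and Wolf \cite{W} used them in the study of popular differences. The new ingredient is a large deviation inequality for the covering radius of a \emph{fixed} dense set $F$ in a \emph{random} basis (Proposition~\ref{p4.2}). We enlarge $F$ by one basis vector at a time, much as in the greedy construction of covering codes \cite{CHLL}. At each step, either the set grows appreciably, or a random character drawn from its Fourier spectrum is likely to vanish on most of the basis. Fubini's theorem and Markov's inequality show that the second alternative is very unlikely to occur many times.

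For Theorem~\ref{t1.2} we keep the two-regime scheme of \cite{AP}. Sets with few differences are handled by the matrix approximation, and sets with many differences by passing to a random subset. Before this, we place most of the set in a small container by exploring it with few generators, an idea taken from \cite{CFPY}. This step allows $\ln n$ to be replaced by $L^2$ in the second term of \eqref{e1.5}.

\subsection{Structure of the paper}

Section~\ref{sec2} lists the notation and the two classical inequalities that we use. Parts (1) and (2) of Theorem~\ref{t1.1} are proved in Sections~\ref{sec3} and~\ref{sec4} respectively, and Theorem~\ref{t1.2} is proved in Section~\ref{sec5}. Section~\ref{sec6} discusses extensions and the remaining gaps.

\section{Background material}\label{sec2}

\subsection{ \ }

We write $[m]\coloneqq\{1,\dots,m\}$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except for a dependence on any parameters shown as subscripts. The norm of a matrix is its operator norm on euclidean space.

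\subsection{ \ }\label{subsec2.2}

Let $\mu$ be the uniform probability measure on $\ff_2^m$, and let $\xi\cdot x\in\ff_2$ be the standard bilinear form. For $X\subseteq\ff_2^m$ set $\widehat{X}(\xi)\coloneqq2^{-m}\sum_{x\in X}(-1)^{\xi\cdot x}$. If $X$ is nonempty and proper, then Parseval's identity shows that
\begin{equation}\label{e2.1}
\sigma_X(\{\xi\})\coloneqq\frac{\widehat X(\xi)^2}{\mu(X)(1-\mu(X))}\qquad(\xi\neq0)
\end{equation}
defines a probability measure on $\ff_2^m\setminus\{0\}$.

\subsection{The inequalities of Hoeffding and Golden--Thompson}

Proofs of the next two results are given in \cite{H} and \cite[Section IX.3]{B} respectively.

\begin{prop}\label{p2.1}
If\, $Y$ is the sum of $q\ge1$ independent uniform $\{0,1\}$-valued random variables, then $\prob(Y\le q/2-t)\le\exp(-2t^2/q)$ for all $t>0$.
\end{prop}

\begin{prop}\label{p2.2}
If\, $V,W$ are real symmetric matrices of the same size, then $\tr(e^{W+V})\le\tr(e^We^V)$.
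\end{prop}

\section{Proof of Theorem \ref{t1.1}: part (1)}\label{sec3}

Part (1) is the case $A=B$ of the following statement.

\begin{prop}\label{p3.1}
Let $G$ be a group of order $n$, and let $0<\delta\le1$. There is a family $\mathcal F$ of subsets of $G$, each of size at least $\delta n/2$, with
\begin{equation}\label{e3.1}
|\mathcal F|\le\exp\big(256\,\delta^{-2}\ln^2(2n+1)\big)
\end{equation}
and with the following property. Whenever $A,B\subseteq G$ have size at least $\delta n$, there is $F\in\mathcal F$ such that $r_{A,B}(g)\ge\delta^2n/4$ for all $g\in F$.
\end{prop}

We need one auxiliary result, which will be used again in Section~\ref{sec5}. It is a form of the mistake bound in \cite{ACHKN}, and we include its short proof.

\begin{lem}\label{l3.2}
Let $P_1,\dots,P_N$ be real symmetric $u\times u$ matrices of norm at most $1$, and let $0<\eta\le1$. There is a set $\mathcal H$ of functions $h\colon[N]\to\rr$ with
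\begin{equation}\label{e3.2}
\ln|\mathcal H|\le4\eta^{-2}\ln u\,\ln(2N+1)
\end{equation}
such that, for every unit vector $a\in\rr^u$, some $h\in\mathcal H$ satisfies $|\langle P_ia,a\rangle-h(i)|\le\eta$ for all $i\in[N]$.
\end{lem}

\begin{proof}
For a real symmetric matrix $W$ put $h_W(i)\coloneqq\tr(e^WP_i)/\tr(e^W)$. Let $\mathcal H$ consist of the functions $h_W$ where $W$ is a sum of at most $4\eta^{-2}\ln u$ matrices of the form $\pm(\eta/2)P_i$, with repetitions allowed. Then \eqref{e3.2} holds.

Fix a unit vector $a$, and define
\[ \Phi(W)\coloneqq\ln\tr(e^W)-\langle Wa,a\rangle. \]
We have $\Phi(0)=\ln u$. Also $\Phi\ge0$, because $\ln\tr(e^W)$ is at least the largest eigenvalue of~$W$. Suppose that $|\langle P_ia,a\rangle-h_W(i)|>\eta$ for some $i$, and let $\beta=\pm\eta/2$ have the sign of $\langle P_ia,a\rangle-h_W(i)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the matrix $(1+\beta^2)I+\beta P_i-e^{\beta P_i}$ is positive semidefinite. Proposition~\ref{p2.2} therefore gives
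\[ \tr(e^{W+\beta P_i})\le\tr(e^W)\,\big(1+\beta h_W(i)+\beta^2\big), \]
and hence
\[ \Phi(W+\beta P_i)\le\Phi(W)-\beta\big(\langle P_ia,a\rangle-h_W(i)\big)+\beta^2\le\Phi(W)-\frac{\eta^2}{4}. \]
Starting from $W=0$, we can thus make at most $4\eta^{-2}\ln u$ such updates. When no update is possible, $h_W$ is the required function.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{p3.1}}]
For $g\in G$ let $Q_g$ be the matrix, indexed by $G\times G$, whose $(x,y)$ entry is $1$ if $xy=g$ and $0$ otherwise. It is a permutation matrix, so
\[ P_g\coloneqq\begin{pmatrix}0&Q_g\\Q_g^{\mathsf T}&0\end{pmatrix} \]
is symmetric and has norm $1$. Apply Lemma~\ref{l3.2} to these matrices with $\eta=\delta/8$. Let $\mathcal F$ consist of those sets $\{g:h(g)\ge3\delta/8\}$, with $h\in\mathcal H$, which have at least $\delta n/2$ elements. This family satisfies \eqref{e3.1}.

Given $A$ and $B$, consider the unit vector $a=\big(\mathbf 1_A/\sqrt{2|A|},\,\mathbf 1_B/\sqrt{2|B|}\big)$. The function
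\[ f(g)\coloneqq\langle P_ga,a\rangle=\frac{r_{A,B}(g)}{\sqrt{|A||B|}} \]
takes values in $[0,1]$, and its average over $G$ is $\sqrt{|A||B|}/n\ge\delta$. It follows that $f\ge\delta/2$ at $\delta n/2$ or more points. If $h\in\mathcal H$ is within $\delta/8$ of $f$ everywhere, then
\[ \{f\ge\delta/2\}\subseteq\{h\ge3\delta/8\}\subseteq\{f\ge\delta/4\}. \]
So the middle set belongs to $\mathcal F$, and $r_{A,B}\ge\delta^2n/4$ on it.
\end{proof}

\section{Proof of Theorem \ref{t1.1}: part (2)}\label{sec4}

\subsection{ \ }

We prove a stronger result, in which the density of the members of the cover may tend to zero.

\begin{thm}\label{t4.1}
Let $0<\delta<1/2$, let $0\le\theta<1$, and set $\kappa\coloneqq(1-2\delta)/4$. Let $m,s$ be integers with $m\ge\max\{1500,\kappa^{-2}\}$ and $70\le s\le m/4$. Assume that
\begin{equation}\label{e4.1}
2s+1<2\kappa\sqrt m\qquad\text{or}\qquad\theta\ge\exp\Big(-\frac{2\kappa^2m}{2s+1}\Big).
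\end{equation}
Then $\cov(\ff_2^m;\delta,e^{-s/20},\theta)\ge e^{sm/100}$.
\end{thm}

To deduce part (2) of Theorem~\ref{t1.1}, take
\[ s=\Big\lfloor\frac{\kappa\sqrt m}{2}\Big\rfloor\ \text{ if }\theta=0,\qquad s=\Big\lfloor\frac{\kappa^2m}{2\ln(1/\theta)}\Big\rfloor\ \text{ if }0<\theta<\delta^2/4. \]
For large $m$ the hypotheses of Theorem~\ref{t4.1} hold and $e^{-s/20}\le\varepsilon$. This gives \eqref{e1.4}.

\subsection{A large deviation inequality for the covering radius}

The \emph{covering radius} of a nonempty set $F\subseteq\ff_2^m$ in a basis $\bv$ is
\[ \rad_{\bv}(F)\coloneqq\max_{z\in\ff_2^m}\,\min_{x\in F}|z+x|_{\bv}. \]
The main step towards Theorem~\ref{t4.1} is the following estimate.

\begin{prop}\label{p4.2}
Let $m,s$ be integers with $m\ge1500$ and $70\le s\le m/4$, and let $F\subseteq\ff_2^m$ satisfy $\mu(F)\ge e^{-s/20}$. If\, $\bv$ is a uniformly random ordered basis of\, $\ff_2^m$, then
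\begin{equation}\label{e4.2}
\prob\big(\rad_{\bv}(F)>2s+1\big)\le e^{-sm/100}.
\end{equation}
\end{prop}

The measure defined in \eqref{e2.1} enters the proof through the next fact.

\begin{fact}\label{f4.3}
Let $X$ be a nonempty proper subset of\, $\ff_2^m$, and let $v\in\ff_2^m$. Put $X'\coloneqq X\cup(X+v)$ and $b\coloneqq\sigma_X(\{\xi:\xi\cdot v=1\})$. Then
\begin{equation}\label{e4.3}
\frac{1-\mu(X')}{\mu(X')}\le\frac{1}{1+2b}\cdot\frac{1-\mu(X)}{\mu(X)}.
\end{equation}
In particular, if $X+v=X$, then $\xi\cdot v=0$ for every $\xi$ in the support of $\sigma_X$.
\end{fact}

\begin{proof}
Write $x=\mu(X)$. By Parseval's identity,
\[ \mu\big(X\cap(X+v)\big)=\sum_\xi\widehat X(\xi)^2(-1)^{\xi\cdot v}=x-2bx(1-x). \]
Thus $\mu(X')=x(1+2b-2bx)$ and $1-\mu(X')=(1-x)(1-2bx)$. Now \eqref{e4.3} follows from $(1-2bx)(1+2b)\le1+2b-2bx$. If $X'=X$, then \eqref{e4.3} forces $b=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p4.2}}

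Let $v_1,\dots,v_m$ be independent and uniform in $\ff_2^m$. They form a basis with probability $\prod_{i=1}^m(1-2^{-i})>1/4$. Let $\mathcal B$ be the event that they form a basis $\bv$ with $\rad_{\bv}(F)>2s+1$. It suffices to show that $4\,\prob(\mathcal B)\le e^{-sm/100}$.

For every sequence $\bi=(i_1,\dots,i_{2s})\in[m]^{2s}$ define
\[ X_j^{\bi}\coloneqq F+\operatorname{span}\{v_{i_1},\dots,v_{i_j}\}\qquad(0\le j\le2s), \]
and put $R_{\bi}\coloneqq[m]\setminus\{i_1,\dots,i_{2s}\}$. Then $|R_{\bi}|\ge m/2$, and the vectors $v_l$ with $l\in R_{\bi}$ are independent of the sets $X_j^{\bi}$. Call $\xi\in\ff_2^m$ \emph{light} if $\xi\cdot v_l=1$ for at most $m/8$ indices $l\in[m]$.
\medskip

\noindent\textit{Step 1: two kinds of unlikely events.} Fix $\bi$. Let $\mathcal E_{\bi}$ be the event that
\begin{enumerate}
\item[$\bullet$] $1-\mu(X_{2s}^{\bi})\le e^{-s/16}$, and
\item[$\bullet$] there is $z\in\ff_2^m$ such that $z+v_l\notin X_{2s}^{\bi}$ for all $l\in[m]$.
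\end{enumerate}
Conditioning on $v_{i_1},\dots,v_{i_{2s}}$ and taking a union bound over $z$, we get
\begin{equation}\label{e4.4}
\prob(\mathcal E_{\bi})\le2^m\big(e^{-s/16}\big)^{|R_{\bi}|}\le2^me^{-sm/32}.
\end{equation}

Next fix also a set $J\subseteq[2s]$ with $|J|=s$. We define a function $Y_{\bi,J}$ of $v_1,\dots,v_m$ as follows. If $X_{2s}^{\bi}=\ff_2^m$, then $Y_{\bi,J}=0$. Otherwise, for each $j\in J$ independently, draw $\xi_j$ from $\sigma_{X_{j-1}^{\bi}}$, and let $Y_{\bi,J}$ be the probability that the vectors $\xi_j$ $(j\in J)$ are linearly independent and all light.

We estimate $\ave[Y_{\bi,J}]$ by Fubini's theorem, exposing first $v_{i_1},\dots,v_{i_{2s}}$, then the $\xi_j$, and last the $v_l$ with $l\in R_{\bi}$. If the $\xi_j$ are linearly independent, then the bits $\xi_j\cdot v_l$ $(j\in J,\ l\in R_{\bi})$ are independent and uniform. For $\xi_j$ to be light, at most $m/8\le|R_{\bi}|/4$ of its bits can equal~$1$. By Proposition~\ref{p2.1}, this has probability at most $e^{-|R_{\bi}|/8}\le e^{-m/16}$. Hence $\ave[Y_{\bi,J}]\le e^{-sm/16}$, and Markov's inequality yields
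\begin{equation}\label{e4.5}
\prob\big(Y_{\bi,J}\ge(2m)^{-s}\big)\le(2m)^se^{-sm/16}.
\end{equation}

\noindent\textit{Step 2: on $\mathcal B$, one of these events occurs.} Suppose that $\mathcal B$ holds, and fix $z$ with $|z+x|_{\bv}>2s+1$ for every $x\in F$. For any $\bi$, the set $X_{2s}^{\bi}$ contains none of the points $z,z+v_1,\dots,z+v_m$. In particular, all the sets $X_j^{\bi}$ are nonempty and proper.

We choose $i_1,\dots,i_{2s}$ in turn. At step $j$ the set $X\coloneqq X_{j-1}^{\bi}$ is already determined. Put $b_i\coloneqq\sigma_X(\{\xi:\xi\cdot v_i=1\})$ for $i\in[m]$.

If some $b_i$ is at least $1/16$, we let $i_j$ be such an index, and we call the step \emph{expanding}. Otherwise,
\[ \underset{\xi\sim\sigma_X}{\ave}\,|\{i:\xi\cdot v_i=1\}|=\sum_{i=1}^mb_i<\frac m{16}, \]
so the light vectors have $\sigma_X$-measure at least $1/2$. Since $\bv$ is a basis, every $\xi\ne0$ satisfies $\xi\cdot v_i=1$ for some $i$. We may therefore choose $i_j$ so that
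\begin{equation}\label{e4.6}
\sigma_X\big(\{\xi:\xi\text{ is light and }\xi\cdot v_{i_j}=1\}\big)\ge\frac1{2m}.
\end{equation}

Assume first that at least $s$ steps are expanding. By Fact~\ref{f4.3} and the inequality $\ln(9/8)>1/20+1/16$,
\[ 1-\mu(X_{2s}^{\bi})\le\frac{(8/9)^s}{\mu(F)}\le e^{-s/16}. \]
Thus $\mathcal E_{\bi}$ occurs.

In the remaining case there is a set $J$ of $s$ steps which are not expanding. Draw the vectors $\xi_j$ $(j\in J)$ as in Step 1. By \eqref{e4.6}, with probability at least $(2m)^{-s}$ each $\xi_j$ is light and satisfies $\xi_j\cdot v_{i_j}=1$. For $l<j$ the set $X_{j-1}^{\bi}$ is invariant under translation by $v_{i_l}$, so Fact~\ref{f4.3} gives $\xi_j\cdot v_{i_l}=0$. The matrix $(\xi_j\cdot v_{i_l})_{j,l\in J}$ is then triangular with unit diagonal, and the $\xi_j$ are linearly independent. Hence $Y_{\bi,J}\ge(2m)^{-s}$.
\medskip

\noindent\textit{Step 3: the union bound.} There are $m^{2s}$ choices of $\bi$ and at most $2^{2s}$ choices of $J$. By \eqref{e4.4}, \eqref{e4.5} and Step 2,
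\[ \prob(\mathcal B)\le m^{2s}2^me^{-sm/32}+(2m)^{3s}e^{-sm/16}. \]
Our assumptions on $m$ and $s$ give $m^2\le e^{m/100}$, $2^m\le e^{sm/100}$ and $(2m)^3\le e^{m/50}$. So each of the two terms is at most $e^{-9sm/800}$, and $4\,\prob(\mathcal B)\le8e^{-9sm/800}\le e^{-sm/100}$. \qed

\subsection{Proof of Theorem \ref{t4.1}}

For every basis $\bv$ set
\[ A_{\bv}\coloneqq\{x:|x|_{\bv}\le m/2-\kappa\sqrt m\}\qquad\text{and}\qquad z_{\bv}\coloneqq v_1+\dots+v_m. \]
Since $\binom mj\le2^m/\sqrt m$ for all $j$, we have
\[ \mu(A_{\bv})\ge\frac12-\frac{\kappa\sqrt m+1}{\sqrt m}\ge\frac12-2\kappa=\delta. \]

We claim that $z_{\bv}+y$ is not a $\theta$-popular sum of $A_{\bv}$ when $|y|_{\bv}\le2s+1$. Work in the coordinates given by $\bv$. Let $I$ be the support of $y$, and let $w(a)$ be the number of ones of $a$ in~$I$. The vectors $a$ and $a+z_{\bv}+y$ agree on $I$ and differ at every other coordinate. Hence
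\[ |a|_{\bv}+|a+z_{\bv}+y|_{\bv}=m-|I|+2w(a). \]
If both vectors lie in $A_{\bv}$, then $w(a)\le|I|/2-\kappa\sqrt m$. This is impossible when $|I|<2\kappa\sqrt m$. When $|I|\ge2\kappa\sqrt m$, the second alternative in \eqref{e4.1} must hold, and by Proposition~\ref{p2.1} the proportion of such $a$ is at most $\exp(-2\kappa^2m/|I|)\le\theta$. This proves the claim.

Now let $\mathcal F$ be a $(\delta,e^{-s/20},\theta)$-cover. For every basis $\bv$, some $F\in\mathcal F$ consists of $\theta$-popular sums of $A_{\bv}$, and the claim shows that $\rad_{\bv}(F)>2s+1$. By Proposition~\ref{p4.2}, a single $F$ has this property for at most a proportion $e^{-sm/100}$ of all bases. Therefore $|\mathcal F|\ge e^{sm/100}$. \qed

\section{Proof of Theorem \ref{t1.2}}\label{sec5}

\subsection{ \ }

We work with the random entangled graphs of \cite{CFPY}. An edge-coloring of the complete graph on $[n]$ is \emph{$\Delta$-bounded} if every vertex lies in at most $\Delta$ edges of each color. Select each color independently with probability $p$, and let $\Gamma_p$ be the graph formed by the edges of the selected colors. The graph $G(p)$ arises in this way from the $2$-bounded coloring which gives the edge $\{x,y\}$ the color $\{x^{-1}y,y^{-1}x\}$.

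Throughout this section we fix a $\Delta$-bounded coloring and an integer $k$ with $4\le k\le n$, and we put
\begin{equation}\label{e5.1}
\ell\coloneqq\min\{\ln n,\ln^2k\},\qquad\tau\coloneqq\Big(\frac{\ln n}{k}+\frac{\ell^{4/3}}{k^{2/3}}\Big)\ln k.
\end{equation}
For a set $A$ of vertices, $\col(A)$ denotes the set of colors of the edges inside $A$.

\begin{thm}\label{t5.1}
There is a constant $C=C(\Delta)$ such that, if $C\tau\le p\le1$, then
\[ \prob\big(\alpha(\Gamma_p)\ge k\big)\le\exp\Big(-\frac{pk}{32\Delta}\Big)\le\frac1n. \]
\end{thm}

Before the proof we check that the first term in \eqref{e1.5} is needed. For $p=1/2$ this is due to Green \cite{G1}, and the same second moment method applies to smaller $p$.

\begin{examp}\label{ex5.2}
Let $G=\ff_2^m$ with $m$ large, let $n=2^m$, and let $n^{-1/10}\le p\le1/2$. Put $y\coloneqq m/(8p)$. The sequence $2^j/j$ $(j\ge1)$ is nondecreasing; let $t$ be the largest integer with $2^t/t\le y$. Then $t\le m/4$. Moreover $2^{t+1}>(t+1)y$, so $2^t\ge\frac12y\log_2y$.

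Let $Z$ count the $t$-dimensional subspaces $V$ such that $V\setminus\{0\}$ misses the generating set. Each of them is independent in $G(p)$. A $t$-dimensional space has at most $2^{tj}$ subspaces of dimension $j$, and each of these lies in a random $t$-dimensional space with probability at most $2^{(t-m)j}$. So two independent random $t$-dimensional spaces meet in dimension $j$ with probability at most $2^{-mj/2}$. For $1\le j\le t$ we also have $(1-p)^{-2^j}\le4^{p2^j}\le2^{mj/4}$. Hence
\[ \frac{\ave[Z^2]}{\ave[Z]^2}\le1+\sum_{j=1}^t2^{-mj/2}(1-p)^{-2^j}\le1+\sum_{j\ge1}2^{-mj/4}. \]
By Chebyshev's inequality, $\alpha(G(p))\ge2^t=\Omega\big(p^{-1}\ln(p^{-1}\ln n)\ln n\big)$ with probability tending to $1$.
\end{examp}

\subsection{A cover for sets of colors}

Theorem~\ref{t5.1} will follow from a union bound over the families in the next proposition.

\begin{prop}\label{p5.3}
For each integer $M$ with $k/(2\Delta)\le M\le k^2$ there is a family $\mathcal D_M$ of sets of colors such that the following hold.
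\begin{enumerate}
\item[(i)] Each member of $\mathcal D_M$ has at least $M/4$ elements, and $|\mathcal D_M|\le\exp(O_\Delta(\tau M))$.
\item[(ii)] For every set $A$ of $k$ vertices there are $M$ and $D\in\mathcal D_M$ with $D\subseteq\col(A)$.
\end{enumerate}
\end{prop}

We prepare for its proof with three lemmas. Call a pair $(B,\mathcal C)$, consisting of a set of vertices and a set of colors, \emph{good} if $9k/10\le|B|\le k$ and every vertex of $B$ lies in at most $k/10$ edges inside $B$ whose color is not in $\mathcal C$. In a good pair, every vertex of $B$ lies in at least $4k/5-1\ge k/2$ edges with colors in $\mathcal C$. Consequently,
\begin{equation}\label{e5.2}
|\mathcal C|\ge\frac{k}{2\Delta}.
\end{equation}
The first lemma finds a good pair in which many colors are frequent.

\begin{lem}\label{l5.4}
For every set $A$ of $k$ vertices there is a good pair $(B,\mathcal C)$, with $B\subseteq A$ and $\mathcal C\subseteq\col(A)$, such that at least half of the colors in $\mathcal C$ each appear on at least $k^2/(600\,|\mathcal C|\ln k)$ edges inside $B$.
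\end{lem}

\begin{proof}
Start with the good pair $(B_0,\mathcal C_0)=(A,\col(A))$ and with no edge marked. Given a good pair $(B_j,\mathcal C_j)$, call a color of $\mathcal C_j$ \emph{rare} if it appears on fewer than $k^2/(600\,|\mathcal C_j|\ln k)$ edges inside $B_j$. If at most half of the colors are rare, we stop. Otherwise we mark all edges of rare colors inside $B_j$, and we remove the rare colors from $\mathcal C_j$ to obtain $\mathcal C_{j+1}$. We then let $B_{j+1}\subseteq B_j$ be the set of vertices of $A$ lying in at most $k/10$ of the edges marked so far.

Each step marks at most $k^2/(600\ln k)$ edges. After $j\le3\ln k$ steps, at most $k^2/200$ edges are marked, and so $|A\setminus B_j|\le k/10$. Every edge inside $B_j$ whose color is not in $\mathcal C_j$ is marked. Thus $(B_j,\mathcal C_j)$ is still good, and $\mathcal C_j\neq\emptyset$ by \eqref{e5.2}. On the other hand $|\mathcal C_j|\le2^{-j-1}k^2$, which is less than $1$ for $j=\lfloor2\log_2k\rfloor\le3\ln k$. So the process stops before this many steps.
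\end{proof}

The second lemma confines the vertex set of a good pair to a small container.

\begin{lem}\label{l5.5}
For each integer $M\ge k/(2\Delta)$ there is a family $\mathcal U_M$ of sets of vertices with
\[ |\mathcal U_M|\le\exp\Big(O_\Delta\Big(\frac Mk\ln k\ln n\Big)\Big)\qquad\text{and}\qquad\ln|U|=O_\Delta(\ell)\ \text{ for all }U\in\mathcal U_M, \]
such that, for every good pair $(B,\mathcal C)$ with $|\mathcal C|=M$, the set $B$ is contained in a member of\, $\mathcal U_M$.
\end{lem}

\begin{proof}
For a set $X$ of vertices and a set $T$ of colors, let $N_T(X)$ consist of $X$ together with all vertices joined to $X$ by an edge with color in $T$. Let $(B,\mathcal C)$ be good with $|\mathcal C|=M$, and fix $x_0\in B$. We explore $B$ in rounds, starting from $X=\{x_0\}$. In each round we build a set $T$ of colors one at a time, starting from the empty set and writing $Y=B\cap N_T(X)$. At the end of the round we replace $X$ by $Y$.

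Consider a round with $|X|<k/2$. We continue it as long as $|Y|<\min\{2|X|,k/2\}$. During this time, every vertex of $X$ sends at least $3k/10$ edges with colors in $\mathcal C$ to $B\setminus Y$. Some color appears on at least $3k|X|/(10M)$ of these edges, and adding it to $T$ enlarges $Y$ by at least $3k|X|/(10\Delta M)$. The round therefore uses at most $\lceil10\Delta M/(3k)\rceil$ colors. After at most $\log_2k$ such rounds we have $|X|\ge k/2$.

One more round exhausts $B$. Indeed, every vertex of $B\setminus Y$ now sends at least $2k/5$ edges with colors in $\mathcal C$ to $X$. So some color reaches a proportion at least $2k/(5\Delta M)$ of $B\setminus Y$, and $Y=B$ after at most $\lceil5\Delta M\ln k/(2k)\rceil$ colors.

Let $T_1,\dots,T_q$ be the sets of colors used in the successive rounds. We have shown that
\begin{equation}\label{e5.3}
q\le1+\log_2k,\qquad\sum_{j=1}^q|T_j|=O_\Delta\Big(\frac Mk\ln k\Big),\qquad\max_j|T_j|\le k,
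\end{equation}
where the last bound holds because each chosen color adds a vertex of $B$. The set
\[ U\coloneqq N_{T_q}\big(\cdots N_{T_1}(\{x_0\})\cdots\big) \]
contains $B$, and it is determined by $x_0,T_1,\dots,T_q$. Let $\mathcal U_M$ consist of the sets obtained in this way from any vertex $x_0$ and any sets of colors satisfying \eqref{e5.3}. Each of them has at most $\min\{n,(1+\Delta k)^q\}$ elements. Since there are fewer than $n^2$ colors and $q=O_\Delta((M/k)\ln k)$, the bound on $|\mathcal U_M|$ also follows from \eqref{e5.3}.
\end{proof}

The third lemma recovers the frequent colors inside a container.

\begin{lem}\label{l5.6}
Let $U$ be a set of $u\ge2$ vertices, and let $0<\rho\le\Delta k$. There is a family $\mathcal D(U,\rho)$ of sets of colors with
\begin{equation}\label{e5.4}
\ln|\mathcal D(U,\rho)|=O_\Delta\Big(\min\Big\{\frac{k^2\ln^2u}{\rho^2},\ \frac{k\ln u}{\sqrt\rho}\Big\}\Big)
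\end{equation}
and with the following property. For every nonempty $B\subseteq U$ with $|B|\le k$, some member $D$ satisfies $D\subseteq\col(B)$ and contains at least half of the colors which appear on at least $\rho$ edges inside $B$.
\end{lem}

\begin{proof}
Let $e_i(B)$ be the number of edges of color $i$ inside $B$, and call $i$ \emph{frequent} if $e_i(B)\ge\rho$. We give one construction for each term of \eqref{e5.4}.

For $i\in\col(U)$ let $P_i$ be $\Delta^{-1}$ times the adjacency matrix of the color class $i$ on $U$. Its norm is at most $1$. Apply Lemma~\ref{l3.2} with $\eta=\rho/(2\Delta k)$, and take the sets $\{i:h(i)>\eta\}$ with $h\in\mathcal H$. For $a=\mathbf 1_B/\sqrt{|B|}$ we have
\[ \langle P_ia,a\rangle=\frac{2e_i(B)}{\Delta|B|}. \]
This is $0$ if $i\notin\col(B)$, and it is at least $4\eta$ if $i$ is frequent. So one of our sets is contained in $\col(B)$ and contains all frequent colors. As $|\col(U)|\le u^2$, \eqref{e3.2} gives the first bound.

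For the second bound put $q\coloneqq\min\{1,\sqrt{8\Delta/\rho}\}$, and take the sets $\col(H)$ with $H\subseteq U$ and $|H|\le2qk$. There are at most $(u+1)^{2qk}$ of them. If $q=1$, then $H=B$ is as required. Otherwise, let $H$ contain each vertex of $B$ independently with probability $q$. A frequent color has a matching of at least $\rho/(2\Delta)$ edges inside $B$, so it is absent from $\col(H)$ with probability at most $\exp(-q^2\rho/(2\Delta))=e^{-4}$. By Markov's inequality, more than half of the frequent colors are absent with probability at most $2e^{-4}$, and $|H|>2qk$ with probability at most $1/2$. Some $H$ avoids both events.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{p5.3}}]
Put $\rho_M\coloneqq k^2/(600M\ln k)$, and note that $\rho_M\le\Delta k$. Let $\mathcal D_M$ consist of the sets of size at least $M/4$ which belong to $\mathcal D(U,\rho_M)$ for some $U\in\mathcal U_M$ with $|U|\ge2$. Using $\min\{a,b\}\le a^{1/3}b^{2/3}$ in \eqref{e5.4}, we obtain
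\[ \ln|\mathcal D(U,\rho_M)|=O_\Delta\Big(\frac{k^{4/3}\ell^{4/3}}{\rho_M}\Big)=O_\Delta\Big(\frac{M\ell^{4/3}\ln k}{k^{2/3}}\Big). \]
Together with the bound on $|\mathcal U_M|$, this proves (i).

Given $A$, let $(B,\mathcal C)$ be the pair from Lemma~\ref{l5.4}, and set $M=|\mathcal C|$. By \eqref{e5.2}, we have $k/(2\Delta)\le M\le k^2$. By Lemma~\ref{l5.5}, the set $B$ lies in some $U\in\mathcal U_M$. At least $M/2$ colors appear on $\rho_M$ or more edges inside $B$, so Lemma~\ref{l5.6} gives $D\in\mathcal D(U,\rho_M)$ with $|D|\ge M/4$ and $D\subseteq\col(A)$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t5.1}}

Choose $C\ge64\Delta$ so large that $p\ge C\tau$ implies $|\mathcal D_M|\le e^{pM/8}$ for every $M$. If $\Gamma_p$ has an independent set of size $k$, then some member of some $\mathcal D_M$ contains no selected color. Hence
\[ \prob\big(\alpha(\Gamma_p)\ge k\big)\le\sum_{k/(2\Delta)\le M\le k^2}e^{pM/8}(1-p)^{M/4}\le k^2\exp\Big(-\frac{pk}{16\Delta}\Big). \]
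By \eqref{e5.1}, we have $pk/(32\Delta)\ge2\ln k\ln n\ge\max\{2\ln k,\ln n\}$, and the theorem follows. \qed

\subsection{Completion of the proof of Theorem \ref{t1.2}}

Let $Q$ be the expression inside $O(\cdot)$ in \eqref{e1.5}, and set $k\coloneqq\lceil KQ\rceil$, where $K\ge4$ is a large absolute constant. Since $Q\ge1$, we have $k\ge4$, and we may assume that $k\le n$. With $C=C(2)$, the condition $p\ge C\tau$ holds as soon as
\[ k\ge2Cp^{-1}\ln k\ln n\qquad\text{and}\qquad k\ge(2Cp^{-1}\ln k)^{3/2}\ell^2. \]
Now $\ln Q=O(L)$, so $\ln k=O(L\ln K)$. Both right-hand sides are therefore $O(Q\ln^{11/2}K)$, which is less than $k$ if $K$ is large enough. Theorem~\ref{t5.1} then gives \eqref{e1.5}.

If $p\ge1/n$, then $L=O(\ln n)$ and $Q=O(p^{-3/2}\ln^{7/2}n)$. For smaller $p$ this bound on the independence number is trivial. Finally, in the range of \eqref{e1.6} we have $L=O(\ln\ln n)$ and $p^{-1/2}(\ln\ln n)^{9/2}\le\ln n$. Both terms of $Q$ are then $O(p^{-1}\ln n\ln\ln n)$. \qed

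\section{Comments}\label{sec6}

\subsection{Extension to Latin squares}

The proof of Proposition~\ref{p3.1} uses only that each $Q_g$ is a permutation matrix. It therefore applies to the multiplication defined by any Latin square $(\Lambda_{xy})$ of order $n$.

Theorem~\ref{t1.2} extends in the same way. In the random Latin square graph of Christofides and Markstr\"om \cite{CM}, each symbol is selected with probability $p$, and $x,y$ are adjacent if $\Lambda_{xy}$ or $\Lambda_{yx}$ is selected. This graph contains the graph $\Gamma_p$ of the $2$-bounded coloring which gives the edge $\{x,y\}$, with $x<y$, the color $\Lambda_{xy}$. So \eqref{e1.5} holds for these graphs and, in particular, for random Cayley sum graphs. In all these models the chromatic number is $\Omega(np^{3/2}/\ln^{7/2}n)$ with probability at least $1-1/n$.

\subsection{The remaining gaps}

For $\theta=0$, the power of $\ln n$ in the logarithm of the worst-case cover size lies between $3/2$ and $2$. By Subsection~\ref{subsec1.3}, a better lower bound would require sets other than Hamming balls. By the case $\theta>0$ of \eqref{e1.4}, a better upper bound would require covers whose members contain unpopular products. Our lower bound uses the abundance of bases in $\ff_2^m$, and we do not know whether cyclic groups have covers of polynomial size.

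As for Alon's conjecture, the loss in our argument comes from Lemma~\ref{l5.6}. Up to logarithmic factors, its two bounds meet when $M=k^{4/3}$, and this produces the exponent $3/2$ in \eqref{e1.5}. The same regime is critical in the abelian argument of \cite{AP}.

\end{document}
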